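\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}

\title{Dominating Sets for Planar Points in Convex Position:\\ A Short Proof and Faster Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.4in}
\begin{abstract}
For $n$ points $P$ in convex position, let $G(P)$ be the graph that joins points at distance at most $1$. Tkachenko and Wang (STACS 2025) proved an ordering property for optimal dominating sets of $G(P)$ and based two algorithms on it. We give a short, self-contained proof of their dominating set theorems. The ordering property holds for the plain nearest-center assignment and follows from two angle counts. The algorithms need no geometric data structures, and they are also faster.
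\begin{itemize}
\item A minimum-weight dominating set of size at most $k$ can be found in $O(kn^2)$ time instead of $O(kn^2\log^2 n)$. With no size bound, the time is $O(n^2\log n)$ instead of $O(n^3\log^2 n)$.
\item A smallest dominating set, of size $k$, can be found in $O(n\log n+kn)$ time instead of $O(kn\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{unit-disk graph} $G(P)$ of a planar point set $P$ has the points as vertices and an edge for each pair at Euclidean distance at most $1$. A set $S\subseteq P$ is \emph{dominating} if every point of $P$ is within distance $1$ of a point of $S$. Finding a smallest such set is NP-hard~\cite{CCJ90}. This paper concerns the case where the $n$ points are in \emph{convex position}, meaning that all of them are vertices of their convex hull.

\subsection{Our results}

We reprove the dominating set theorems of Tkachenko and Wang~\cite[Theorems~1 and~2, Corollary~1]{TW25} with better bounds, together with the ordering property on which they rest. The independent set and dispersion results of that paper, and its parametric search for the discrete $k$-center problem, are not treated here.

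\paragraph{The weighted case.}
For positive weights, as assumed in~\cite{TW25}, and a given $k$, we find a minimum-weight dominating set of size at most $k$ in $O(kn^2)$ time (Theorem~\ref{thm:weighted}). The earlier bound is $O(kn^2\log^2 n)$. Without a size bound we need $O(n^2\log n)$ time (Corollary~\ref{cor:weighted}), compared with $O(n^3\log^2 n)$.

\paragraph{The unweighted case.}
Once the points are sorted along the hull, we find a smallest dominating set in $O(kn)$ time, where $k$ is its size (Theorem~\ref{thm:unweighted}). The earlier bound is $O(kn\log n)$.

\subsection{Related Work}

To our knowledge, the only previous proof of these theorems is the one in~\cite{TW25}. It builds a line-separable assignment of points to centers and then repairs it repeatedly until every center has at most two sublists. The ordering is derived from there by way of a lemma on three centers and a ``decoupling pair''. The algorithms use range trees, and fractional cascading on a tree of disk intersections.

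The same authors later studied disks of unequal radii~\cite{TW26}. There they obtain line separability directly from a Voronoi diagram. A center may then need many sublists, and the running times are $O(n^5\log^2 n)$ with weights and $O(k^2n\log^2 n)$ without. For the continuous $k$-center problem in convex position, see Choi, Lee, and Ahn~\cite{CLA23}.

\subsection{Our approach}

Assign every point to its nearest center. The main observation is that this assignment needs no repair. One quadrilateral shows that each center receives at most two sublists. A center with two sublists cuts off two \emph{pockets}, and along each pocket the hull turns by more than $120^\circ$. Hence there are no three disjoint pockets, which lets us peel off the centers one at a time.

The weighted problem then becomes a shortest path problem in a graph of size $O(n^2)$. In the unweighted problem, each iteration becomes a scan with a pointer that never moves back.

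Several ideas are borrowed. The ordering property, the scheme of growing a covered sublist by one center per iteration, the indices $a_c^j$ and $b_c^j$, and the greedy choice in the unweighted case all come from~\cite{TW25}. Our two angle counts are streamlined relatives of those in Lemmas~2 and~3 of that paper. The nearest-center assignment is implicit in~\cite{TW25} and explicit in~\cite{TW26}. The quadrilateral inequality in Observation~\ref{obs:cross} is a classical source of monotonicity in convex polygons~\cite{AKMSW87}, and Lemma~\ref{lem:proxy} is similar in spirit to the pruning of redundant disks in~\cite{LW23}. No result of these papers is used in our proofs.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation. The ordering property is proved in Section~\ref{sec:structure}, and the two algorithms follow in Sections~\ref{sec:weighted} and~\ref{sec:unweighted}.

\section{Preliminaries}
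\label{sec:pre}

We write $|pq|$ for the Euclidean distance and say that $p$ \emph{covers} $q$ if $|pq|\le 1$. Let $p_1,\dots,p_n$ be the points in counterclockwise order along the convex hull $\calH(P)$; this order can be computed in $O(n\log n)$ time. We extend the indices to all integers by $p_{i+n}=p_i$. We assume $n\ge 3$ and make no general position assumption.

Let $P[i,j)=\{p_l: i\le l<j\}$, and define $P(i,j)$, $P(i,j]$, and $P[i,j]$ in the same way. These sets are the \emph{sublists} of $P$. They include $\emptyset$, and also $P$ itself, which arises from any interval of $n$ or more indices. The complement of a sublist is a sublist.

\section{The dominating set problem}

\subsection{Structural properties}
\label{sec:structure}

Fix an inclusion-minimal dominating set $S$, and call its points \emph{centers}. Assign each point of $P$ to its nearest center, breaking ties by a fixed order on $S$. The \emph{group} $G_s$ is the set of points assigned to $s$. Thus $s\in G_s$, and $s$ covers $G_s$.

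\begin{observation}\label{obs:basic}
Let $s$ and $q$ be distinct centers.
\begin{enumerate}
\item[(a)] No four points, in cyclic order, belong alternately to $G_s$ and $G_q$.
\item[(b)] If $z\in G_s\setminus\{s\}$, then $\angle sqz\le\angle qsz$.
\item[(c)] Some point of $G_q$ is not covered by $s$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) One group lies in a closed halfplane bounded by the bisector of $s$ and $q$, and the other lies in the complementary open halfplane. Alternating points would give two crossing segments, one in each halfplane. (b) This restates $|zs|\le|zq|$. (c) Otherwise $S\setminus\{q\}$ would be dominating.
\end{proof}

The \emph{gaps} of a center $s$ are the maximal nonempty sublists of $P\setminus G_s$. By (a), every other group lies within a single gap of $s$. So each gap is a union of groups, and in particular it contains a center.

\begin{lemma}\label{lem:two}
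Every center has at most two gaps.
\end{lemma}
\begin{proof}
If $s$ has three gaps, then there are points $s,q_1,z_1,q_2,z_2,q_3$ in cyclic order, where the $q_i$ are centers and the $z_i$ are in $G_s$. Consider the convex quadrilateral $sq_1z_1q_2$. By (b), its angles at $q_1$ and $q_2$ add up to at most $\angle q_1sz_1+\angle z_1sq_2=\angle q_1sq_2$, which is its angle at $s$. Its angle at $z_1$ is less than $180^\circ$. Since the four angles add up to $360^\circ$, we get $\angle q_1sq_2>90^\circ$. Likewise $\angle q_2sq_3>90^\circ$. The interior angle of $\calH(P)$ at $s$ therefore exceeds $180^\circ$, which is impossible.
\end{proof}

Call $s$ \emph{split} if it has two gaps; otherwise $G_s$ is a sublist. The group of a split center $s$ consists of two sublists. Take any point $z$ in the one that does not contain $s$. Deleting $s$ and $z$ from $P$ leaves two sublists, each containing one gap of $s$. We call them \emph{pockets} of $s$.

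\begin{lemma}\label{lem:pocket}
No three pockets, of any centers, are pairwise disjoint.
\end{lemma}
\begin{proof}
The exterior angles of $\calH(P)$ add up to $360^\circ$. So it suffices to show that those at the points of any one pocket $Q$ add up to more than $120^\circ$. Let $Q$ be bounded by the center $s$ and the point $z\in G_s$. Let $\alpha$ and $\beta$ be the interior angles at $s$ and $z$ of the convex polygon with vertex set $Q\cup\{s,z\}$. At the points of $Q$ this polygon has the same exterior angles as $\calH(P)$, so their sum is
\[
360^\circ-(180^\circ-\alpha)-(180^\circ-\beta)=\alpha+\beta .
\]

The pocket contains a whole group $G_q$, and by (c) a point $y$ with $|sy|>1\ge|sz|$. In each of the triangles $szq$ and $szy$, the angle at $s$ is at most $\alpha$ and the angle at $z$ is at most $\beta$. In $szq$, the angle at $q$ is at most the angle at $s$, by (b). In $szy$, the angle at $y$ is less than the angle at $z$, because $|sz|<|sy|$. Hence
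\[
2\alpha+\beta\ge 180^\circ\qquad\text{and}\qquad \alpha+2\beta>180^\circ .
\]
Adding these gives $\alpha+\beta>120^\circ$.
\end{proof}

\begin{lemma}[The ordering property]\label{lem:order}
The centers can be ordered $s_1,\dots,s_m$ so that $I_t=G_{s_1}\cup\dots\cup G_{s_t}$ is a sublist for every $t$.
\end{lemma}
\begin{proof}
If no center is split, list the groups in cyclic order. Otherwise fix a split center $s^*$, with gaps $K$ and $K'$, and let $Q'$ be a pocket of $s^*$ that contains $K'$ and is disjoint from $K$.

We claim that from any nonempty sublist $J\subseteq K$ that is a union of groups, we can delete one group so that a sublist remains. Let $G_s$ and $G_{s'}$ contain the first and the last point of $J$, respectively.
\begin{itemize}
\item If $s$ or $s'$ is not split, its group is a prefix or a suffix of $J$. Delete it.
\item If $s=s'$ is split, its two sublists are a prefix and a suffix of $J$. Delete $G_s$.
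\item Otherwise $s$ and $s'$ are distinct and both split. By (a), all of $G_s$ precedes all of $G_{s'}$ in $J$. Each of the two centers has a pocket lying in $J$ between two points of its group. These two pockets and $Q'$ are pairwise disjoint, contrary to Lemma~\ref{lem:pocket}.
\end{itemize}
This proves the claim. Thus $K$ can be emptied one group at a time while always remaining a sublist, and by symmetry so can $K'$. Now list the centers of $K$ in reverse order of deletion, then $s^*$, and then the centers of $K'$ in order of deletion. Each $I_t$ is either one of the sublists met while emptying $K$, or the complement of one met while emptying $K'$.
\end{proof}

We set $I_0=\emptyset$. The algorithms use only the following consequence: the sublists $I_t$ grow from $\emptyset$ to $P$, and $s_t$ both belongs to and covers $I_t\setminus I_{t-1}$.

\subsection{The weighted dominating set problem}
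\label{sec:weighted}

Each point $p_c$ now has a weight $w_c>0$, and we may assume $k\le n$. Since the weights are positive, a minimum-weight dominating set of size at most $k$ is inclusion-minimal.

\subsubsection{Algorithm description and correctness}

\begin{definition}
Let $1\le c\le n$. For $c<j\le c+n$, let $a_c^j$ be the smallest $l\in[j,c+n)$ such that $p_c$ does not cover $p_l$, or $c+n$ if there is none. For $c-n\le j<c$, let $b_c^j$ be the largest such $l$ in $(c-n,j]$, or $c-n$ if there is none. Write $a_c=a_c^{c+1}$ and $b_c=b_c^{c-1}$.
\end{definition}

A \emph{move} of $c$ leads from a \emph{source} sublist to a \emph{target} sublist. There are two kinds:
\begin{align*}
\text{counterclockwise:}\quad &P[a_c,j)\ \longrightarrow\ P(b_c,a_c^j), && a_c\le j\le c+n,\\
\text{clockwise:}\quad &P(j,b_c]\ \longrightarrow\ P(b_c^j,a_c), && c-n\le j\le b_c .
\end{align*}
In words, we take the run $P(b_c,a_c)$ that $p_c$ covers around itself, append the source on one side, and continue on that side for as long as $p_c$ covers the points. So $p_c$ covers every point of the target that is not in the source.

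\begin{lemma}\label{lem:move}
Let $I'\subset I$ be sublists such that $p_c$ belongs to and covers $I\setminus I'$. Then some move of $c$ has its source contained in $I'$ and its target containing $I$. This remains true if, in the definition of the moves, $a_c$ is replaced by any integer in $[a_c,c+n]$ and $b_c$ by any integer in $[c-n,b_c]$.
\end{lemma}
\begin{proof}
Write $I=P[g,h)$ and $I'=P[g',h')$ with $g\le g'\le h'\le h\le g+n$ and $g\le c<h$. Then $c-n<g$ and $h\le c+n$. Either $c<g'$ or $c\ge h'$, and by symmetry we may assume $c<g'$. Since $p_c$ covers $P[g,g')$, we have $b_c<g$ and $a_c\ge g'$. These two inequalities survive the stated replacement.

Take the counterclockwise move with $j=\max\{a_c,h'\}$. Its source is empty or equals $P[a_c,h')\subseteq I'$. Since $p_c$ covers $P[h',h)$, we have $a_c^j\ge h$. Hence the target $P(b_c,a_c^j)$ contains $I$.
\end{proof}

Define a directed graph $\Gamma$ whose nodes are the sublists of $P$. Each move of $c$ is an edge of cost $w_c$. In addition, each nonempty sublist has a \emph{deletion edge} of cost $0$ to every sublist obtained from it by removing one point. The graph has $O(n^2)$ nodes and edges.

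\begin{lemma}\label{lem:path}
A path in $\Gamma$ from $\emptyset$ to $P$ with $m$ moves and cost $W$ yields a dominating set of size at most $m$ and weight at most $W$. Conversely, an inclusion-minimal dominating set of size $m$ and weight $W$ yields such a path.
\end{lemma}
\begin{proof}
Along a path from $\emptyset$, the points whose moves have been used so far always cover the current sublist. This proves the first statement. For the second, take the ordering of Lemma~\ref{lem:order}. Suppose that we have reached a sublist containing $I_{t-1}$. Lemma~\ref{lem:move} gives a move of the index of $s_t$ whose source is contained in $I_{t-1}$ and whose target contains $I_t$. Follow deletion edges to that source and make the move. After $m$ such steps we reach $I_m=P$.
\end{proof}

It therefore suffices to find a cheapest path from $\emptyset$ to $P$ with at most $k$ moves.

\subsubsection{Algorithm implementation}

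For a fixed $c$, one pass over $P$ in each direction gives all the values $a_c^j$ and $b_c^j$. So $\Gamma$ can be built in $O(n^2)$ time.

Let $f_t(L)$ be the least cost of a path from $\emptyset$ to $L$ with at most $t$ moves. Then $f_0(\emptyset)=0$, and $f_0$ is infinite elsewhere. To compute $f_t$, start with a copy of $f_{t-1}$. For each move $L'\to L$ of each $c$, lower $f_t(L)$ to $f_{t-1}(L')+w_c$ if that is smaller. Then visit the sublists in order of decreasing size and relax their deletion edges. This takes $O(n^2)$ time for each $t$, and back pointers recover the path.

\subsubsection{Putting it all together}

\begin{theorem}\label{thm:weighted}
Let $P$ be a set of $n$ positively weighted points in convex position, and let $k$ be given. In $O(kn^2)$ time one can compute a dominating set of $G(P)$ of minimum weight among those of size at most $k$, or determine that there is none.
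\end{theorem}

If the number of moves is unrestricted, one run of Dijkstra's algorithm on $\Gamma$ suffices.

\begin{corollary}\label{cor:weighted}
For $n$ positively weighted points $P$ in convex position, a minimum-weight dominating set of $G(P)$ can be computed in $O(n^2\log n)$ time.
\end{corollary}

\subsection{The unweighted case}
\label{sec:unweighted}

Without weights, it is enough to make the farthest available move of each $c$ in each direction. The following fact will let us do so in linear time per iteration.

\begin{observation}\label{obs:cross}
If both diagonals of a convex quadrilateral have length at most $1$, then each pair of opposite sides includes a side of length at most $1$.
\end{observation}
\begin{proof}
By the triangle inequality at the crossing point of the diagonals, two opposite sides are together no longer than the two diagonals.
\end{proof}

\subsubsection{Algorithm description and correctness}

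Assume that no single point covers $P$; the implementation detects this case first. Then $p_c$ covers neither $p_{a_c}$ nor $p_{b_c}$. We replace $a_c$ and $b_c$ by
\[
A_c=\max_{1\le i\le c}a_i\in[a_c,c+n]\qquad\text{and}\qquad B_c=\min_{c\le i\le n}b_i\in[c-n,b_c],
\]
both of which are nondecreasing in $c$. The point $p_c$ need not cover the larger run $P(B_c,A_c)$, but another point can take its place.

\begin{lemma}\label{lem:proxy}
For each $c$ there is a point of $P$, the \emph{proxy} of $c$, that covers $P(B_c,A_c)$ and every point of $P$ covered by $p_c$. It can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Let $u\le c$ be the largest index with $a_u=A_c$, and let $v\ge c$ be the smallest index with $b_v=B_c$. Then $p_u$ covers $P[u,A_c)$ and $p_v$ covers $P(B_c,v]$.

We first show that $p_u$ covers every point that $p_c$ covers; the argument for $p_v$ is symmetric. We may assume $u<c$, so that $y=a_c$ is less than $a_u$. Then $p_u$ covers $P[u,y]$. Any remaining point is $p_z$ with $u<c<y<z<u+n$. If $p_c$ covers it, the quadrilateral $p_up_cp_yp_z$ has diagonals of length at most $1$. As $|p_cp_y|>1$, Observation~\ref{obs:cross} gives $|p_up_z|\le 1$.

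Next we show that $p_u$ or $p_v$ covers $P(B_c,A_c)$. This is clear if $u=v$, so let $u<v$. Suppose that $p_u$ misses some $p_y$ with $B_c<y<u$, and $p_v$ misses some $p_z$ with $v<z<A_c$. We have $y+n>B_c+n\ge v>u$, and $p_u$ misses $p_{y+n}$, so $y+n\ge A_c>z$. Thus $p_yp_up_vp_z$ is a convex quadrilateral. Its diagonals have length at most $1$, while its opposite sides $p_yp_u$ and $p_vp_z$ are longer than $1$. This contradicts Observation~\ref{obs:cross}. Testing $p_u$ and $p_v$ directly finds the proxy.
\end{proof}

From now on, the moves are defined with $A_c$ and $B_c$ in place of $a_c$ and $b_c$. For any move of $c$, the proxy of $c$ covers every point of the target that is not in the source.

The algorithm starts with $\calL_0=\{\emptyset\}$. In iteration $t$, for each $c$, let $j_c$ be the largest $j\in[A_c,c+n]$ such that $P[A_c,j)$ is contained in a member of $\calL_{t-1}$. Put the target $P(B_c,a_c^{j_c})$ into $\calL_t$. Do the same for the clockwise moves. A target that is contained in another retained target may be omitted. The algorithm stops as soon as a target equals $P$.

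\begin{lemma}\label{lem:greedy}
Let $k$ be the size of a smallest dominating set. The algorithm stops in iteration $k$, and the proxies of the moves that led to $P$ form a smallest dominating set.
\end{lemma}
\begin{proof}
By induction, each member of $\calL_t$ is covered by the at most $t$ proxies of the moves that led to it. So it suffices to show that the algorithm stops by iteration $k$.

Apply Lemma~\ref{lem:order} to a smallest dominating set. We show by induction that some member of $\calL_t$ contains $I_t$, which is trivial for $t=0$. Lemma~\ref{lem:move} gives a move whose source is contained in $I_{t-1}$ and whose target contains $I_t$. Say it is the counterclockwise move of $c$ with parameter $j$. Its source lies in a member of $\calL_{t-1}$, so $j\le j_c$ and hence $a_c^j\le a_c^{j_c}$. The target chosen for $c$ therefore contains $I_t$. Finally, $I_k=P$.
\end{proof}

\subsubsection{Algorithm implementation}

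We describe the counterclockwise direction; the clockwise one is its mirror image.

\begin{lemma}\label{lem:scan}
Let $j_1\le\dots\le j_n$ satisfy $c<j_c\le c+n$, and put $e_c=a_c^{j_c}$. Call $c$ a \emph{record} if $e_c>e_i$ for all $i<c$. In $O(n)$ time one can either find a $c$ with $e_c=c+n$, or list all records $c$ with their values $e_c$.
\end{lemma}
\begin{proof}
Keep a pointer $x$, initially $0$. For $c=1,\dots,n$, set $x\leftarrow\max\{x,j_c\}$, and then increment $x$ while $x<c+n$ and $p_c$ covers $p_x$. Stop if $x$ reaches $c+n$. The pointer never decreases and never exceeds $2n$, so this takes $O(n)$ time.

We claim that $x=\max_{i\le c}e_i$ after step $c$, which proves the lemma. Consider the value of $x$ before step $c$. If $x\le j_c$, the step computes $e_c\ge x$ by definition. Otherwise $j_c<x=e_i$ for some $i<c$. Since we have not stopped, $x<i+n$, and so $p_i$ does not cover $p_x$. If $p_c$ does not cover $p_x$ either, then $e_c\le x$ and the pointer correctly stays put.

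Suppose that $p_c$ covers $p_x$, and take any $l\in[j_c,x)$. Then $i<c<l<x<i+n$, and $p_i$ covers $p_l$ because $j_i\le l<e_i$. Observation~\ref{obs:cross}, applied to $p_ip_cp_lp_x$, shows that $p_c$ covers $p_l$. So a scan from $x$ ends where a scan from $j_c$ would end, namely at $e_c$.
\end{proof}

Before the first iteration, apply Lemma~\ref{lem:scan} with $j_c=c+1$. This either finds a single point that covers $P$, which we return, or gives all the values $A_c$. The values $B_c$ are obtained symmetrically.

In iteration $t$, the family $\calL_{t-1}$ has at most $2n$ members, and none of them is $P$. Write each nonempty member as $P[g,h)$ in all three ways with $-n<g\le 2n$. Let $R(i)$ be the largest $h$ among these intervals with $g\le i$, or $-\infty$ if there is none. One pass of prefix maxima gives $R(i)$ for all $1\le i\le 2n$, and
\[
j_c=\min\bigl\{c+n,\ \max\{A_c,R(A_c)\}\bigr\}.
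\]
This is nondecreasing in $c$, so Lemma~\ref{lem:scan} applies. If it finds a $c$ with $e_c=c+n$, the target of $c$ is $P$ and we are done. Otherwise we keep only the targets of the records. Any other $c$ has a record $i<c$ with $e_i\ge e_c$ and $B_i\le B_c$, so its target may be omitted.

Each iteration thus takes $O(n)$ time. At the end, back pointers give the $k$ moves that led to $P$, and finding their proxies takes $O(kn)$ time.

\subsubsection{Putting it all together}

\begin{theorem}\label{thm:unweighted}
Let $P$ be a set of $n$ points in convex position, and let $k$ be the size of a smallest dominating set of $G(P)$. Such a set can be computed in $O(kn)$ time if the points are given in hull order, and in $O(n\log n+kn)$ time otherwise.
\end{theorem}

Using $r$ as the unit of length and halting after $k$ iterations solves the decision version of the discrete $k$-center problem.

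\begin{corollary}
Given $k$, $r>0$, and $n$ points $P$ in convex position and in hull order, one can find in $O(kn)$ time at most $k$ points of $P$ whose disks of radius $r$ cover $P$, or determine that this is impossible.
\end{corollary}

\end{document}
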